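# Negative kinetic specific heat without a fit in the HMF model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the kinetic caloric curve of the quasi-stationary states (QSS) reached by the Hamiltonian mean field (HMF) model from nearly homogeneous initial conditions. Campa and Chavanis observed a region of negative kinetic specific heat in this curve and accounted for it by fitting the QSS with polytropes. We derive it from the Vlasov equation, with no assumption on the shape of the QSS or on the efficiency of mixing. For the waterbag, the semi-ellipse and every polytropic index between them, we prove that if the magnetization settles at energy $E=0.55$, it settles above $2/5$. As the initial perturbation vanishes, the kinetic temperature is then at least $0.26$, whereas it is $1/4$ at the higher energy $5/8$. For steady states that decrease with the individual energy, we prove $T_{kin}\ge c_*M(1-M)$ with a sharp constant $1.25<c_*<1.27$. Within this class of QSSs, the conclusion extends to initial indices $n\le5/3$. We also show that the microcanonical critical index of polytropes is exactly $1/\sqrt2$, instead of the published $0.68$. We do not prove that the magnetization settles, and the Gaussian case remains open.

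## 1 Introduction

A system with long-range interactions first evolves according to the Vlasov equation. It usually comes to rest in a QSS long before collisions bring it to thermal equilibrium. Because the Vlasov equation has infinitely many steady states, little can be said in general about this QSS. The HMF model is the standard testing ground, and one of its oldest puzzles is that the kinetic temperature of the QSS can decrease when the energy increases [1].

Explanations of this negative kinetic specific heat have started from a particular form of the distribution. Staniscia et al. [2] found it in the statistical theory of Lynden-Bell [3] for two-level initial data. Chavanis & Campa [4] found it for polytropes. Campa & Chavanis [5] then simulated unstable Gaussian, semi-elliptical and waterbag initial conditions and observed it in each case. They reproduced their curves with polytropes of fitted index $n=2$, $1$ and $1/2$, and attributed the effect to incomplete relaxation.

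Other descriptions of the QSS rest on an ansatz or an approximation. These include the core-halo state of Pakter & Levin [6], the rearrangement theories of de Buyl et al. [7] and Ogawa & Yamaguchi [8], the quasilinear theory of Campa & Chavanis [9], and the treatment of cold collapse by Giachetti & Casetti [10]. Rigorous work has mostly concerned the neighborhood of a given steady state: nonlinear stability [11], damping [12,13] and, recently, linear stability without monotonicity [14]. To our knowledge, the negative kinetic specific heat observed in [5] has not been derived from the dynamics.

We give such a derivation for semi-elliptical and waterbag data, assuming only that the magnetization settles (Theorem 1). The mechanism is a competition between two powers of the magnetization $M$. Particles in a steady field $M$ need a kinetic energy of order $M$, while the formation of that field releases an energy of order $M^2$. A cold system therefore cannot stop at a moderate magnetization, and the large one that it must reach heats it.

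Bounding an instability by its conservation laws is an idea of Gardner [15] and Shepherd [16]. Their bounds limit the growth from above. The lower bounds needed here come from combining conservation laws with stationarity.

Section 2 sets up the problem, and Section 3 gives exact results on polytropes. Section 4 proves the main theorem and can be read directly after Section 2. Section 5 gives the sharp bound for decreasing distributions.

## 2 The HMF model

### 2.1 The Vlasov equation

We take the limit $N\to\infty$ first [17]. As in [5], we consider normalized distributions with $f(-\theta,-v)=f(\theta,v)$. They obey

$$\partial_tf+v\,\partial_\theta f-M(t)\sin\theta\,\partial_vf=0,\qquad M=\int f\cos\theta\,d\theta dv. \tag{1}$$

Let $\langle\cdot\rangle$ denote the average over $\theta$, and set $r=2\pi\int f\,dv$ and $P=2\pi\int fv^2dv$. Then $\langle r\rangle=1$, $\langle r\cos\theta\rangle=M$ and $\langle P\rangle=T_{kin}$. The conserved energy is given by

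$$2E-1=T_{kin}-M^2. \tag{2}$$

Differentiating $M$ twice with (1) gives the virial identity

$$\ddot M=M\langle r\sin^2\theta\rangle-\langle P\cos\theta\rangle. \tag{3}$$

A steady state is a distribution invariant under the flow of the pendulum with individual energy $\epsilon=v^2/2-M\cos\theta$, where $M$ is its own magnetization. We orient it so that $M\ge0$. The right side of (3) vanishes for such a state.

### 2.2 The initial conditions

The homogeneous polytrope of index $n\ge1/2$ and temperature $\Theta$ is

$$f_0(v)\propto\left[1-\frac{v^2}{2(n+1)\Theta}\right]_+^{n-1/2}.$$

It is the waterbag for $n=1/2$ and the semi-ellipse for $n=1$. It is unstable for $\Theta<T_c=n/(2n+2)$ [5]. We perturb it by modulating its width:

$$f(\theta,v,0)=f_0\!\left(\frac{v}{1+2M_0\cos\theta}\right). \tag{4}$$

This preserves the area of every level set. The initial magnetization is $M_0$, and $P=\Theta r^3$ initially, so

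$$2E-1=\Theta+(6\Theta-1)M_0^2. \tag{5}$$

### 2.3 Constraints that survive mixing

Put $q=1+1/(n-1/2)$. We say that $f$ is *dominated* by $f_0$ if $\sup f\le\sup f_0$ and $\int f^q\le\int f_0^q$. For $n=1/2$ we keep only the first condition. The distribution (4) is dominated by $f_0$, and the property is preserved by (1), by averaging and by weak limits.

**Lemma 1.** *If $1/2\le n\le1$ and $f$ is dominated by $f_0$, then*

$$f\le\frac1{2\pi^2\sqrt\Theta},\qquad \langle r^4/P\rangle\le\frac1\Theta. \tag{6}$$

*Proof.* We have
$$\sup f_0=\frac{\Gamma(n+1)}{2\pi^{3/2}\,\Gamma(n+1/2)\sqrt{2(n+1)\Theta}}.$$
This increases with $n$, because the digamma function satisfies $\psi(n+1)-\psi(n+\frac12)\ge\frac12\psi'(n+1)>1/(2n+2)$. Its value at $n=1$ is the first bound.

Fix $\theta$. By convexity, among velocity profiles with given $r$ and $P$, the polytropic one minimizes $\int f^qdv$. By scaling, the minimum is a constant times $r(r^3/P)^{(q-1)/2}$. Comparison with $f_0$ gives
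$$\big\langle r\,(r^3/P)^{(q-1)/2}\big\rangle\le\Theta^{-(q-1)/2}.$$
Since $q\ge3$, Jensen's inequality with the weight $r$ gives the second bound. For $n=1/2$, the condition $f\le\sup f_0$ gives $P\ge\Theta r^3$ directly. ∎

Let $m_2=\langle r\cos2\theta\rangle$. By (6), the Cauchy–Schwarz inequality and Bessel's inequality,

$$T_{kin}\ge\Theta\langle r^2\rangle^2\ge\Theta\,(1+2M^2+2m_2^2)^2. \tag{7}$$

## 3 Exact results in the theory of polytropes

### 3.1 The inhomogeneous branch

In a field $M>0$, a polytrope has the form $f\propto[M(a+\cos\theta)-v^2/2]_+^{n-1/2}$ with $a>-1$. Its density is proportional to $(a+\cos\theta)_+^n$. With $Z_\nu(a)=\int(a+\cos\theta)_+^\nu d\theta$, its magnetization and temperature are

$$m(a)=\frac{Z_{n+1}}{Z_n}-a,\qquad T_{kin}=\frac{M(m+a)}{n+1}. \tag{8}$$

It is a steady state when $M=m(a)$.

From $Z_\nu'=\nu Z_{\nu-1}$ we get $m'=n(1-Z_{n+1}Z_{n-1}/Z_n^2)$, which is negative by the Cauchy–Schwarz inequality. Integrating $\cos\theta\,(a+\cos\theta)_+^n$ by parts gives $n(1-a^2)Z_{n-1}/Z_n=(n+1)m-na$. Together these yield, for $a\ne1$, the Riccati equation

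$$(1-a^2)\,m'=n-am-(n+1)m^2. \tag{9}$$

At the two ends of the branch,

$$1-m\sim\frac{1+a}{2n+3}\quad(a\to-1),\qquad m=\frac n{2a}+\frac{n(2-n-n^2)}{16a^3}+O(a^{-5})\quad(a\to\infty). \tag{10}$$

At $a=1$, Beta integrals give $Z_{\nu+1}/Z_\nu=(2\nu+1)/(\nu+1)$, so $m(1)=n/(n+1)$. For $n>1/2$, $m$ is continuously differentiable and

$$-m'(1)=g_1\equiv\frac n{(n+1)(2n-1)}.$$

### 3.2 The microcanonical critical point

The caloric curve of polytropes folds when the energy is not monotone along the branch. In [4,5] the onset of this fold, which produces a first order transition, was located numerically at $n\simeq0.68$.

**Proposition 1.** *For $n>1/2$, the energy increases strictly along the whole inhomogeneous branch if and only if $n\ge1/\sqrt2$. At $n=1/\sqrt2$ its derivative vanishes only at $a=1$, where $M=\sqrt2-1$ and $E=2-\sqrt2$.*

*Proof.* By (2) and (8), $2(n+1)(E-\frac12)=am-nm^2$. Put $g=-m'>0$ and $\xi=a/m-2n$. Differentiating this relation and (9), we obtain

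$$2(n+1)E'=m(1-\xi g),\qquad (1-a^2)g'=m\,[1-(2-\xi)g]. \tag{11}$$

At $a=1$ we have $\xi=\xi_1=2-1/g_1$, and

$$1-\xi_1g_1=\frac{2(2n^2-1)}{(n+1)(2n-1)}.$$

Thus $E'(1)<0$ for $n<1/\sqrt2$. Since $E$ starts from its minimum $0$ at $a=-1$, the curve then folds. Assume now that $n\ge1/\sqrt2$.

For $a<1$ we have $\xi<\xi_1$, so (11) gives $g'<0$ wherever $g\ge g_1$. If $g(a_0)\ge g_1$ for some $a_0<1$, then $g>g_1$ on $(-1,a_0)$. This contradicts (10), because $g_1>1/(2n+3)$. Hence $g<g_1$. Either $\xi\le0$ or $\xi g<\xi_1g_1\le1$, and in both cases $E'>0$.

For $a>1$, consider a zero of $y=1-\xi g$. There $\xi>0$, and (11) gives

$$y'=-\frac{2(\xi+n)}{\xi^2m}+\frac{2m(\xi-1)}{a^2-1}.$$

This is negative if $\xi\le1$. In general, (9) gives $a^2-1=\xi[n-m^2(\xi+3n+1)]$ at the zero. With $a=m(\xi+2n)$, this implies
$$m^2=\frac{1+n\xi}{2\xi^2+(7n+1)\xi+4n^2}.$$
Substituting, we find that $y'$ has the sign of

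$$Q(\xi)=(2-n-5n^2)\xi^2+4n(1-2n^2)\xi+n+3n^2-4n^4.$$

The function $Q$ decreases strictly for $\xi>0$, and $Q(1)=2(1-2n^2)(n+1)^2\le0$. So $y'<0$ at every zero.

If $y$ were nonpositive somewhere in $a>1$, it would therefore be negative at all larger $a$, and $E$ would approach its limit $E_c$ from above. But (10) gives
$$E-E_c\sim\frac{n(2-n-5n^2)}{32(n+1)a^2}<0.$$
Hence $y>0$. The stated values of $M$ and $E$ follow from $m(1)=n/(n+1)$. ∎

### 3.3 The polytrope $n=1$

For the semi-ellipse, the negative specific heat in [5] is computed on the polytropes $n=1$ with $a>1$. These have $0<M<1/2$, $E=5/8-M^2/4$ and $\sup f=\sqrt{1+2M}/\pi^2$. The homogeneous semi-ellipse with the same energy has $\sup f_0=1/(\pi^2\sqrt{1-2M^2})$. Therefore

$$\left(\frac{\sup f}{\sup f_0}\right)^2=1+2M(1+M)(1-2M)>1.$$

Neither the Vlasov flow nor coarse-graining can raise the maximum of $f$. None of these polytropes can be reached from the semi-ellipse of the same energy; at $E=0.59$ the excess is $12\%$. The fit is thus only approximate, and the sign of the specific heat needs an independent argument.

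## 4 Semi-ellipse and waterbag initial conditions

### 4.1 The kinetic caloric curve

**Theorem 1.** *Let $1/2\le n\le1$ and $0<M_0\le10^{-2}$, and let $f$ solve (1) with initial condition (4).*

*(i) If $\Theta=1/4$, so that $E=5/8+M_0^2/4$, then at all times*
$$T_{kin}\le\tfrac14+\tfrac12M_0^2+M_0/\sqrt2<0.258.$$

*(ii) If $\Theta=1/10$, so that $E=0.55-M_0^2/5$, and if $M(t)$ converges, then its limit exceeds $2/5$. At late times,*
$$T_{kin}>0.26-0.4M_0^2>0.259.$$

*(iii) There is a constant $\sigma>0$, independent of $n$ and $M_0$, such that for $\Theta=1/10$ the weaker assumption $\limsup M-\liminf M\le\sigma$ already implies $\liminf M>2/5$.*

The QSS of lower energy is thus the hotter one, so the mean kinetic specific heat between the two energies is negative. Part (iii) allows for small persistent oscillations. No convergence of $f$ is assumed.

For $\Theta=1/10$, we first exclude $0<M\le0.12$ with the virial identity. We then exclude $0.12\le M\le0.4$ with averages over orbits.

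### 4.2 Small magnetization

**Lemma 2.** *Let $\Theta=1/10$ and $1/2\le n\le1$. If $f$ is dominated by $f_0$, with $E\le0.55$ and $0<M\le0.12$, then*

$$M\langle r\sin^2\theta\rangle-\langle P\cos\theta\rangle\ge M/1000.$$

*Proof.* By (2), $T_{kin}\le\Theta+M^2$. Then (7) gives
$$1+2M^2+2m_2^2\le\sqrt{1+10M^2}\le1+5M^2,$$
so $|m_2|\le\sqrt{3/2}\,M$. Consequently

$$\langle r\sin^2\theta\rangle=\tfrac12(1-m_2)\ge\tfrac12-0.12\sqrt{3/8}>0.4265. \tag{12}$$

Let $b=1-\beta\cos\theta$ with $\beta=4M\le0.48$. The Cauchy–Schwarz inequality gives
$$\langle b^{1/2}r^2\rangle^2\le\langle bP\rangle\langle r^4/P\rangle,\qquad 1\le\langle b^{1/2}r^2\rangle\langle b^{-1/2}\rangle.$$
Write $\langle b^{-1/2}\rangle=1+\delta$. Using (6), we get

$$T_{kin}-\beta\langle P\cos\theta\rangle=\langle bP\rangle\ge\frac\Theta{(1+\delta)^2}\ge\Theta(1-2\delta).$$

The series $\delta=\frac3{16}\beta^2+\frac{105}{1024}\beta^4+\dots$ has positive decreasing coefficients. Hence

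$$\delta\le\beta^2\left[\frac3{16}+\frac{105}{1024}\,\frac{\beta^2}{1-\beta^2}\right]<0.219\,\beta^2.$$

It follows that $\langle P\cos\theta\rangle\le(M^2+2\Theta\delta)/\beta<0.4252\,M$. Comparison with (12) completes the proof. ∎

### 4.3 Intermediate magnetization

**Lemma 3.** *Every steady state with $0\le f\le\eta$ and $M>0$ satisfies*

$$T_{kin}\ge\tfrac65M-\tfrac45M^2-2.242\,\eta\,M^{3/2}. \tag{13}$$

*Proof.* Let $\mathbf K(z)$ and $\mathbf E(z)$ be the complete elliptic integrals with parameter $z=k^2$, and put $w=1-\mathbf E/\mathbf K$. Denote the time average over a pendulum orbit by a bar. The classical formulae (see e.g. [8]) are:

| orbits | $z$ | $\overline{v^2}/M$ | $1-\overline{\cos\theta}$ | area element |
|---|---|---|---|---|
| trapped | $(\epsilon+M)/2M$ | $4(z-w)$ | $2w$ | $8\sqrt M\,\mathbf K\,dz$ |
| rotating, both directions | $2M/(\epsilon+M)$ | $4(1-w)/z$ | $2w/z$ | $8\sqrt M\,\mathbf K\,z^{-3/2}dz$ |

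Define $h=\overline{v^2}/M-\frac45(1-\overline{\cos\theta})$. It equals $4z-5.6w$ on trapped orbits and $(4-5.6w)/z$ on rotating ones. Since $f$ is invariant and $0\le f\le\eta$,

$$\frac{T_{kin}}M-\frac45(1-M)=\int fh\,d\theta dv\ge\frac25-\eta\sqrt M\,I,\qquad I=\frac1{\sqrt M}\int\left(\tfrac25-h\right)_+d\theta dv.$$

The number $I$ does not depend on $M$. We must show that $I<2.242$.

*The region where $h<2/5$.* The differential equations for $\mathbf K$ and $\mathbf E$ give $2z(1-z)w'=z-2zw+w^2$. The Taylor coefficients of $w$ therefore satisfy $w_1=1/2$ and, for $j\ge2$,
$$2jw_j=2(j-2)w_{j-1}+\sum_{i=1}^{j-1}w_iw_{j-i}.$$
They are all positive, and the series converges on $[0,1)$ by Pringsheim's theorem. So $w$ is increasing and convex, and $h$ is concave in $z$ on trapped orbits.

From the tables [18],

$$w(0.4)<0.2128,\quad w(0.89)<0.5608,\quad w(0.95)<0.6354,\quad \mathbf K(0.4)<1.7776.$$

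Hence $h>2/5$ on trapped orbits with $0.4\le z\le0.89$ and on rotating orbits with $z\le0.95$. Three regions remain.

*The bottom of the well, $z\le0.4$.* Concavity of $h$ gives $h\ge z$, and convexity of $\mathbf K$ gives $\mathbf K\le1.571+0.517z$. The contribution to $I$ is at most

$$8\int_0^{0.4}(0.4-z)(1.571+0.517z)\,dz<1.050.$$

For the other two regions put $s=1-z$ and $L=\ln(4/\sqrt s)$. We use the standard bounds [19]

$$\mathbf K\le L\,(1+s/4),\qquad \mathbf E\ge1+\tfrac s2\left(L-\tfrac12\right).$$

*Inside the separatrix, $s\le0.11$.* Here $L>2.48$, and

$$\left(\tfrac25-h\right)\mathbf K=(2+4s)\mathbf K-5.6\,\mathbf E\le L(2+1.7s+s^2)+1.4s-5.6\le L(2+2.4s)-5.6.$$

The last function decreases on $(0,0.11]$. It is positive at the end point, where $L=L_0=2.48993\ldots$, so it also bounds the positive part. The contribution is at most

$$8\left[0.22\left(L_0+\tfrac12\right)+1.2\,(0.11)^2\left(L_0+\tfrac14\right)-0.616\right]<0.653.$$

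*Outside the separatrix, $s\le0.05$.* Here

$$\left(\tfrac25-h\right)\mathbf K\,z^{-3/2}=\left[(2-0.4s)\mathbf K-5.6\,\mathbf E\right]z^{-5/2}\le(0.95)^{-5/2}(2L-5.6)_+.$$

Since $\int_0^\infty(2L-5.6)_+ds=16e^{-5.6}$, the contribution is at most $128\,e^{-5.6}(0.95)^{-5/2}<0.539$.

Adding the three contributions gives $I<2.242$. ∎

For $\Theta=1/10$, Lemma 1 gives $\eta<0.1603$, so $2.242\,\eta<0.36$. A steady state with this bound and with $E\le0.55$ has $T_{kin}\le0.1+M^2$. By (13) it must satisfy

$$\Psi(M)\equiv1.2M-1.8M^2-0.36M^{3/2}-0.1\le0.$$

But $\Psi$ is concave, with $\Psi(0.12)>0.003$ and $\Psi(0.4)>0.0009$. We conclude:

$$\text{no steady state has } f\le0.1603,\quad E\le0.55\quad\text{and}\quad 0.12\le M\le0.4. \tag{14}$$

### 4.4 Proof of Theorem 1

(i) By (2) and (5), $T_{kin}=\frac14+\frac12M_0^2+M^2$. By (7), $T_{kin}\ge\frac14+M^2+M^4$. Hence $M^2\le M_0/\sqrt2$.

(ii) and (iii). Now $T_{kin}=0.1-0.4M_0^2+M^2$, while (7) gives $T_{kin}\ge0.1$. So $M(t)$ never vanishes, and $M(t)\ge\sqrt{0.4}\,M_0$. If $M\le0.12$ at all late times, then (3) and Lemma 2 would bound $\ddot M$ below by a positive constant. This is impossible for a bounded function, so $\limsup M\ge0.12$.

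Suppose that (iii) fails. Then there are solutions $f_k$ whose late oscillation tends to zero and for which $\liminf_tM_k(t)\le0.4$. Along a subsequence, $M_k(t)$ stays within $o(1)$ of some $M_*\in[0.12,0.4]$ for all sufficiently large $t$.

Average $f_k$ over a late time interval of length $k$, and let $f$ be a weak-$*$ limit of these averages. Then $0\le f\le0.1603$. The second moments are bounded, so $f$ has unit mass and magnetization $M_*$, and its temperature is at most $0.1+M_*^2$. Averaging (1) against a test function and passing to the limit gives
$$v\,\partial_\theta f-M_*\sin\theta\,\partial_vf=0.$$
Thus $f$ is a steady state, contradicting (14). This proves (iii), and (ii) is a special case. ∎

*Remark 1:* The particular perturbation (4) is not essential. By Lemma 2 and (14), a steady state dominated by $f_0$ with $E\le0.55$ has $M=0$ or $M>2/5$. If $M=0$ it equals $f_0$, which is the unique minimizer of the kinetic energy among dominated distributions.

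Consider any perturbations whose maximum, Casimir $\int f^q$ and energy tend to those of $f_0$, and suppose that each relaxes to a steady state. Every weak limit of these QSSs is then either the unstable state $f_0$ itself or a steady state with $M>2/5$.

*Remark 2:* A Lynden-Bell state is steady and dominated by the initial condition, so the same gap applies to it. For the semi-ellipse, the negative kinetic specific heat therefore cannot be a signature of incomplete relaxation. Complete mixing produces it too.

## 5 Distributions decreasing with the individual energy

### 5.1 A sharp lower bound on the temperature

Polytropes, Lynden-Bell states and core-halo states are all nonincreasing functions of $\epsilon$. For such states the Casimirs are not needed. In this section $m(a)$ is the function (8) with $n=1/2$, and

$$\tau(a)=\tfrac23\,[a+m(a)],\qquad c_*=\inf_{a>-1}\frac{\tau(a)}{1-m(a)}.$$

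**Theorem 2.** *We have $5/4<c_*<1.27$. Every magnetized steady state $f=F(\epsilon)$ with $F$ nonincreasing satisfies*

$$T_{kin}\ge c_*M(1-M), \tag{15}$$

*and also $T_{kin}>1/6$ if $M\le1/4$. For each $M\in(c_*-1,1)$, the bound (15) is approached by two-level core-halo states.*

*Proof.* Each level set of $f$ is a waterbag $\{\epsilon<Ma\}$. So $f$ is a mixture of normalized waterbags with some probability weight $\lambda(da)$. By (8),

$$M=\int m\,d\lambda,\qquad T_{kin}=M\int\tau\,d\lambda. \tag{16}$$

This proves (15).

*The value of $c_*$.* With $k=2/(3c+2)$, the inequality $\tau>c(1-m)$ is equivalent to $d(a)\equiv m-1+k(1+a)>0$. At a zero of $d$, equation (9) gives

$$(1-a^2)\,d'=\tfrac32k^2(1+a)(a_k-a),\qquad 1+a_k=\frac{2(4k-1)}{3k^2}. \tag{17}$$

Take $c=5/4$, so that $k=8/23$ and $a_k=37/32$. By (10), $d>0$ near $a=-1$. By (17), $d'>0$ at any zero in $(-1,1)$, so there is no first zero in that interval. Also $d(1)=2/69>0$.

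Next, $d'<0$ at any zero in $(1,a_k)$, and $d'>0$ at any zero beyond $a_k$. Hence $d>0$ everywhere provided that $d(a_k)>0$, that is, provided that $m(37/32)>1/4$.

For $a\ge1$, expand the square roots in
$$m=\frac{\langle\cos\theta\,(1+a^{-1}\cos\theta)^{1/2}\rangle}{\langle(1+a^{-1}\cos\theta)^{1/2}\rangle}.$$
The numerator is a series in $1/a$ with positive coefficients, and the denominator is one minus such a series. So

$$m=\frac1{4a}+\frac5{128a^3}+\frac{15}{1024a^5}+\frac{1965}{262144a^7}+\dots$$

has positive coefficients, whose sum is $m(1)=1/3$. At $a=37/32$ the four terms shown exceed $0.2512$. The remainder is at most $0.0222\,a^{-9}$, which gives $m<0.2574$ and $\tau/(1-m)<1.27$ at this point.

The ratio $\tau/(1-m)$ tends to $2$ as $a\to-1$ and to infinity as $a\to\infty$, and it equals $4/3$ at $a=1$. Its infimum is therefore attained at some $a_*\ne1$, and $5/4<c_*<1.27$.

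*Sharpness.* For $c=c_*$ we have $d=d'=0$ at $a_*$. By (17), $m(a_*)=c_*-1$. Given $M\in(c_*-1,1)$, mix the waterbag $a_*$ (the halo) with a waterbag whose parameter tends to $-1$ (the core). Choose the weights so that the first equation in (16) holds. The mixture is a steady state, and its temperature tends to $c_*M(1-M)$.

*Small $M$.* We first note that $\tau m>1/6$ whenever $m\le1/2$. For $a\ge1$ this follows from $m>1/(4a)$. For $a<1$ it follows from $m>1/3$ and $\tau>\frac54(1-m)$.

If $M\le1/4$, every waterbag therefore satisfies $\tau>(2M-m)/(6M^2)$. Indeed, the right side is nonpositive for $m\ge2M$ and is at most $1/(6m)$ otherwise. Averaging with (16) gives $T_{kin}>1/6$. ∎

### 5.2 The physical caloric curve

**Corollary.** *Let $1/2\le E\le0.57$. Every linearly stable steady state that is nonincreasing in $\epsilon$ and has energy at most $E$ satisfies*

$$M>\frac{5+\sqrt{25-144(2E-1)}}{18},\qquad 2E-1+M^2>\frac3{10}. \tag{18}$$

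*Proof.* A homogeneous nonincreasing state is a mixture of waterbags of half-width $u$. It is unstable if $-\pi\int f'(v)\,dv/v>1$ [5]. By Jensen's inequality,
$$-\pi\int\frac{f'(v)}v\,dv=\int\frac{d\lambda}{2u^2}\ge\frac1{6T_{kin}}.$$
Since $T_{kin}\le0.14<1/6$ for such a state, a stable state must be magnetized.

By Theorem 2, either $M>1/4$ or $M^2>1/6-0.14$. In both cases $M>0.16$. By (2) and (15), $9M^2-5M+4(2E-1)>0$. The smaller root of this quadratic is at most $7/45<0.16$, so $M$ exceeds the larger root $M_+$. Finally, $M_+\in[2/5,5/9]$, and $2E-1+M_+^2=\frac54M_+(1-M_+)\ge3/10$. ∎

At $E=0.55$, (18) gives a kinetic temperature above $0.31$. At $E=17/32$ it gives one above $5/16$.

Now take any family of homogeneous initial conditions that is stable above a threshold temperature $T_c\in[1/6,5/16]$. Just above the threshold, the temperature is close to $T_c$ and the energy exceeds $17/32$. If the QSS at $E=17/32$ is stable and nonincreasing in $\epsilon$, it is hotter than these states. The caloric curve then has a region of negative kinetic specific heat. This covers all polytropic initial conditions with $1/2\le n\le5/3$.

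## 6 Conclusion

For semi-elliptical and waterbag initial conditions, the negative kinetic specific heat observed in [5] follows from the Vlasov equation as soon as the magnetization settles. It needs neither a polytropic QSS nor incomplete mixing. For decreasing distributions it follows from one sharp inequality, whose extremal states have a core-halo structure. The theory of polytropes is also made more precise: its microcanonical critical index is $1/\sqrt2$, and the states on the straight segment of the $n=1$ caloric curve cannot be reached from the semi-ellipse.

Three questions remain. First, we have not proved that the magnetization settles, and the tolerance $\sigma$ of Theorem 1 is not explicit, so we cannot say whether it covers the oscillations seen in [5]. Second, our bounds fix the sign of the mean specific heat but do not predict the value of the temperature. Third, the Gaussian has $T_c=1/2$. The bound (18) applies to its QSS at low energy, but it does not decide the sign of the specific heat in that case.
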